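# Exact resistance asymptotics for repeated barycentric subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n$ be the resistance across the dual graph of the $n$-th barycentric subdivision of a triangle. Kelleher, Panzo, Brzoska and Teplyaev proved that $R_n=\rho^{n+o(n)}$ for some $\rho\in[5/4,3/2]$. We prove that $R_n/\rho^n$ converges to a positive finite limit and that $1.3064<\rho<1.3065$. We also prove that the rescaled energies converge to a self-similar resistance form on the hexacarpet. Up to a scalar, this form is unique among symmetric ones, and the random walks converge to its diffusion.

## 1. Introduction

### Setting

Let $T_n$ be the $n$-th barycentric subdivision of a triangle $T_0$. Its triangles and edges are called *$n$-cells* and *$n$-edges*. Number the 1-cells $\tau_0,\dots,\tau_5$ counterclockwise. Let $L_j=[v_j,v_{j+1}]$ be the outer edge of $\tau_j$, so that the sides of $T_0$ are $S_k=L_{2k}\cup L_{2k+1}$. The six interior 1-edges are the *spokes*.

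We use three networks from [KPBT].

- $G_n$ joins two $n$-cells by a unit resistor when they share an edge.
- $G_n^H$ joins each $n$-cell to each of its three edges by a resistor of resistance $1/2$. Its resistance between $L_0\cup L_1$ and $L_3\cup L_4$ is $R_n$.
- $G_n^T$ is the 1-skeleton of $T_n$, with resistance $1$ on interior edges and $2$ on boundary edges. Its resistance between $L_2$ and $L_5$ is $R_n^T$.

These are the weights used in the duality proof of [KPBT].

Let $X_n$ be the space of real functions on $n$-edges. For an $m$-cell $\tau$ and $f\in X_n$, let $f_\tau\in X_{n-m}$ be the restriction of $f$ to $\tau$, transported by an affine bijection $T_0\to\tau$. Eliminating the cell vertices of $G_n^H$ gives the energy
$$\mathcal E_n(f)=\sum_{n\text{-cells }\tau}\mathcal E_0(f_\tau),\qquad \mathcal E_0(a)=2\sum_{j=0}^2(a_j-\bar a)^2=\frac23\sum_{i<j}(a_i-a_j)^2,$$
where $\bar a$ is the mean of $a$. *Symmetric* will mean invariant under the six symmetries of $T_0$. For symmetric forms the choice of the affine bijection does not matter.

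The *hexacarpet* $K$ of [BKN+] is a quotient of the Cantor space of nested sequences $(\sigma_n)$, where $\sigma_n$ is an $n$-cell. Two sequences are identified if, at every level, their cells coincide or share an edge. This relation is closed. Its classes have at most two elements, because $\sigma_{n+1}$ has exactly one edge on $\partial\sigma_n$. Thus $K$ is compact and metrizable.

Each cell $\tau$ gives a copy $K_\tau$ of $K$, and the diameters of these copies tend uniformly to zero with the level. Each edge $e$ gives a Cantor set $K_e$, formed by the sequences whose cells eventually have an edge inside $e$. At a fixed level the sets $K_e$ are disjoint. Distinct sets $K_\tau,K_{\tau'}$ of the same level meet in $K_e$ if $\tau,\tau'$ share the edge $e$, and are disjoint otherwise. For $u\in C(K)$ we define $u_\tau\in C(K)$ as above. Let $\mu$ be the probability measure with $\mu(K_\tau)=6^{-n}$ for all $n$-cells.

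A *resistance form* [Ki] is a nonnegative quadratic form $\mathcal D$ on a space $\mathcal G$ of functions that separates points, with these properties: $\mathcal D$ vanishes exactly on the constants, $\mathcal G/\mathbb R$ is complete, the functionals $u(x)-u(y)$ are continuous, and the Markov property holds:
$$\mathcal D(u\vee v)+\mathcal D(u\wedge v)\le \mathcal D(u)+\mathcal D(v).\tag{1}$$
We call it *admissible* if it is symmetric, $\mathcal G$ is a dense subspace of $C(K)$, and $u\in C(K)$ lies in $\mathcal G$ exactly when all six $u_{\tau_j}$ do. It is *self-similar with factor $\lambda$* if $\mathcal D(u)=\lambda\sum_j\mathcal D(u_{\tau_j})$.

### Previous results

Kelleher, Panzo, Brzoska and Teplyaev [KPBT] proved that $R_n^T=1/R_n$ and $R_{m+n}\le\frac43R_mR_n$. They deduced that $\rho=\lim R_n^{1/n}$ exists, and showed that
$$5/4\le\rho\le3/2 .$$
To my knowledge these are the best rigorous bounds so far. They also quote the numerical estimate $\rho\approx1.306$ and conjecture the existence of a limiting Dirichlet form. Existence, uniqueness and convergence of the random walks had been conjectured in [BKN+, Conjecture 1.1(1),(2)]. Yang [Y] later constructed intrinsic metrics on $K$ and proved a uniform Harnack inequality on the approximating graphs.

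For Sierpiński carpets, resistance estimates up to constants go back to Barlow and Bass [BB]. Uniqueness was proved in [BBKT], and convergence of the normalized resistances by Cao and Chen [CC]. Those theorems do not cover the hexacarpet.

### New results

**Theorem A.** We have
$$1.3064<\rho<1.3065 .$$
Moreover $\rho^n\le R_n\le54\rho^n$ for all $n\ge1$, and there is a constant $C_\infty\in[1,54]$ such that
$$R_n=(C_\infty+o(1))\,\rho^n,\qquad R_n^T=(C_\infty^{-1}+o(1))\,\rho^{-n}.$$

**Theorem B.**

1. The full sequence $\rho^n\mathcal E_n$ $\Gamma$-converges, in the sense of Section 4, to an admissible form $(\mathcal E,\mathcal F)$ that is self-similar with factor $\rho$.
2. Every admissible self-similar form has factor $\rho$ and is a multiple of $\mathcal E$.
3. The form $\mathcal E$ is a strongly local regular Dirichlet form on $L^2(K,\mu)$. Its $k$-th nonzero eigenvalue is comparable to $k^{2/d_S}$, where
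$$d_S=\frac{2\log 6}{\log(6\rho)}\in(1.7403,\,1.7404).$$
4. Represent each $n$-cell $\tau$ by a point of $K_\tau$. If their starting points converge, the simple random walks on $G_n$ with jump rate $3(6\rho)^n$ converge in law to the diffusion of $\mathcal E$.

We obtain no rate of convergence, and we do not construct a limit of the walks on $G_n^T$.

## 2. Resistance up to a constant

A condition "$f=c$ on $e$" refers to all $n$-edges inside $e$ if $f\in X_n$, and to $K_e$ if $f\in C(K)$. For $\mathcal D=\mathcal E_n$, or for an admissible form $\mathcal D$, put
$$\operatorname{cap}(\mathcal D)=\min\{\mathcal D(f): f=1\text{ on }S_0,\ f=0\text{ on }L_3\cup L_4\},$$
$$M(\mathcal D)=\min\{\mathcal D(f): f=1\text{ on }S_0,\ f=0\text{ on }S_1\}.$$
Thus $\operatorname{cap}(\mathcal E_n)=1/R_n$. For admissible forms, such constraints can be met by density and truncation. In both settings minimizers exist, are unique, and satisfy the maximum principle.

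We use repeatedly that a permutation-invariant quadratic form on $\mathbb R^3/\text{constants}$ is a multiple of $\mathcal E_0$.

**Lemma 1.** Suppose $\mathcal D(f)=\sum_j\mathcal D'(f_{\tau_j})$. Here either $\mathcal D,\mathcal D'$ are admissible with the same domain, or $(\mathcal D,\mathcal D')=(\mathcal E_n,\mathcal E_{n-1})$, with $n\ge1$ in (a), (b) and $n\ge2$ in (c).

(a) There is a probability measure $\nu$ on a side, invariant under reversal of the side, such that
$$\operatorname{cap}(\mathcal D)\,\mathcal E_0(\nu f)\le\mathcal D(f)\quad\text{for all }f.$$
Here $\nu f\in\mathbb R^3$ lists the $\nu$-averages of $f$ on the three sides.

(b) The minimizer with constant side values $a\in\mathbb R^3$ has energy at most $\frac32M(\mathcal D)\mathcal E_0(a)$.

(c) $M(\mathcal D)\le\frac12M(\mathcal D')+6\operatorname{cap}(\mathcal D')$.

Part (a) is a version, for potentials, of the reflected flow in [KPBT].

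*Proof.* The complex $T_1$ is a wheel with six spokes, and $\mathcal D$ is invariant under all twelve of its automorphisms. Let $\iota$ be the half-turn.

(a) Let $h$ be the minimizer for $\operatorname{cap}(\mathcal D)$. By truncation, $h$ is also minimal under the constraints $f\ge1$ on $S_0$ and $f\le0$ on $L_3\cup L_4$. Hence $\mathcal D(h,w)\ge0$ whenever $w\ge0$ on $S_0$ and $w\le0$ on $L_3\cup L_4$. The Riesz representation theorem gives
$$\mathcal D(h,w)=\operatorname{cap}(\mathcal D)\,(\nu(w)-\nu'(w))$$
with positive measures $\nu,\nu'$ on these two sets. Taking $w=h$ and $w=1$ shows that both have mass one.

By uniqueness, $h$ is invariant under the reflection preserving $S_0$, and $h\circ\iota=1-h$. So $\nu$ is invariant under reversal and $\nu'=\iota_*\nu$.

Let $s$ be the reflection $\tau_j\leftrightarrow\tau_{5-j}$, and put $g=(f-f\circ s)/2$. Then $g$ vanishes on the two spokes bounding $\tau_0\cup\tau_1\cup\tau_2$. Define $w=g$ on these three cells and $w=-g\circ\iota$ on the other three. Then
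$$\mathcal D(w)=\mathcal D(g)\le\mathcal D(f),\qquad \nu(w)-\nu'(w)=2\nu(g)=(\nu f)_0-(\nu f)_2 .$$
By Cauchy–Schwarz, $\operatorname{cap}(\mathcal D)((\nu f)_0-(\nu f)_2)^2\le\mathcal D(f)$.

The form $a\mapsto\inf\{\mathcal D(f):\nu f=a\}$ is a multiple of $\mathcal E_0$. Since $\mathcal E_0(1,\frac12,0)=1$, the multiple is at least $\operatorname{cap}(\mathcal D)$.

(b) Take the minimum of the minimizer for $M(\mathcal D)$ and its mirror image. This function has side values $(1,0,0)$, and energy at most $2M(\mathcal D)$ by (1). Now use $\mathcal E_0(1,0,0)=4/3$.

(c) Let $h'$ be the minimizer for $\operatorname{cap}(\mathcal D')$. The function $1-h'$ vanishes on one side and equals $1$ on the two half-sides at the opposite corner. Place a copy of it on each of $\tau_{j-1}$ and $\tau_j$, with that corner at $v_j$. The copies agree on their common spoke by symmetry.

Extending by zero gives a function $\psi_j$ with values in $[0,1]$ and energy $2\operatorname{cap}(\mathcal D')$. It equals $1$ on the halves of $L_{j-1}$ and $L_j$ adjacent to $v_j$.

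Two scaled and shifted copies of the minimizer for $M(\mathcal D')$ give a function $g\ge0$ on $\tau_1\cup\tau_2$ that equals $1$ on $L_1$, $\frac12$ on the common spoke, and $0$ on $L_2$. Its energy is $\frac12M(\mathcal D')$. The function $g\wedge\psi_2$ extends by zero to the other cells. Then
$$(g\wedge\psi_2)\vee\psi_1\vee\psi_0$$
equals $1$ on $S_0$ and $0$ on $S_1$. Apply (1). ∎

Define $r_n$ by requiring that the least $\mathcal E_n$-energy with constant side values $a$ be $\mathcal E_0(a)/r_n$. Equivalently, $r_n$ is the resistance between two sides when each of the three sides is shorted.

**Proposition 2.** We have $\rho\le3/2$, and $r_n\le\rho^n\le R_n\le54\,r_n$ for $n\ge1$.

*Proof.* Given $f\in X_{m+n}$, let $g\in X_m$ consist of its averages over the $m$-edges, using the measure of Lemma 1(a) for $\mathcal E_n$. Summing over $m$-cells gives
$$\mathcal E_m(g)\le R_n\,\mathcal E_{m+n}(f).\tag{2}$$
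Hence $R_{m+n}\le R_mR_n$, and so $\rho^n\le R_n$. At level one the current follows two paths of resistance $3$, so $R_1=3/2$.

Conversely, every $g\in X_m$ extends cell by cell to a function in $X_{m+n}$ of energy $\mathcal E_m(g)/r_n$. Thus $r_{m+n}\ge r_mr_n$ and $R_{n+1}\ge R_1r_n$. It follows that $r_n^k\le R_{kn+1}/R_1$ for all $k$, so $r_n\le\rho^n$.

Finally put $z_n=R_nM(\mathcal E_n)$. The indicator of $S_0$ shows that $z_1\le4$. Lemma 1(c) and $R_n\le\frac32R_{n-1}$ give $z_n\le\frac34z_{n-1}+9$. Hence $z_n\le36$, and Lemma 1(b) gives $1/r_n\le54/R_n$. ∎

## 3. The value of $\rho$

We construct test potentials and test flows recursively. Each side of a cell carries two numbers. The first is a potential or a flux. The second records how the first will be divided between the halves of that side.

### 3.1 The recursion

A *datum* on a cell is $(a_j,b_j)_{j\in\mathbb Z/3}$, with the sides numbered counterclockwise. Its cost is
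$$q=\sum_j|a_j-\bar a|^2+\gamma\sum_j\big|b_j-\bar b-\kappa(a_{j+1}-a_{j-1})\big|^2+3\delta|\bar b|^2 ,$$
where bars denote means. We use two schemes.

| | potentials | flows |
|---|---|---|
| constraint in each cell | none | $a_0+a_1+a_2=0$ |
| across a shared edge, $(a,b)$ must face | $(a,-b)$ | $(-a,b)$ |
| the halves of a side receive | $(a\mp b,\ tb)$ | $\frac12(a\mp b,\ tb\mp\sigma a)$ |
| $\gamma,\ \delta,\ \kappa$ | $1.619,\ 2.194,\ 0.1356$ | $0.981,\ 0.664,\ -0.1742$ |
| $t,\ \sigma$ | $0.25,\ 0$ | $0.54,\ 0.213$ |
| $\lambda$ | $0.765462$ | $1.3065$ |

The upper sign belongs to the first half in counterclockwise order. Neighboring cells traverse their shared edge in opposite directions, so both halving rules preserve the matching condition.

A datum determines the data on the outer edges of the six subcells. Let $q'$ be the least total cost of these subcells, over all spoke data that satisfy the constraints and the matching conditions.

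**Lemma 3.** In both schemes $q'\le\lambda q$. For flows the inequality is strict on nonzero data.

We first deduce the bounds on $\rho$. Start from $a=(1,-1,0)$ and $b=0$, and refine optimally $n$ times. The total cost is then at most $C\lambda^n$.

In the potential scheme, the $a$-values define a function in $X_n$ with side values $(1,-1,0)$. Its energy is at most twice the total cost. So $1/r_n\le C\lambda^n$, and Proposition 2 gives
$$\rho\ge1/0.765462>1.3064 .$$

In the flow scheme, the $a$-values are the outward currents of a unit flow between two sides, in the network with each side shorted. Its energy is at most half the total cost. Thomson's principle gives $r_n\le C\lambda^n$. By strictness $\lambda$ can be decreased slightly, so Proposition 2 gives $\rho<1.3065$.

### 3.2 Proof of Lemma 3

Put $a_\pm=(a_1\pm a_2)/2$ and $b_\pm=(b_1\pm b_2)/2$. Then
$$q=\tfrac23|a_0-a_+|^2+2|a_-|^2+2\gamma|b_-+\kappa(a_0-a_+)|^2+\tfrac{2\gamma}3|b_0-b_+-3\kappa a_-|^2+\tfrac\delta3|b_0+2b_+|^2.\tag{3}$$
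In each subcell let side $0$ be the outer edge. Then side $1$ of $\tau_j$ is side $2$ of $\tau_{j+1}$.

Allow complex data. Both $q$ and $q'$ are Hermitian forms invariant under cyclic rotation of the sides. So it suffices to treat the rotation eigenvalues $1$ and $\omega=e^{2\pi i/3}$. The eigenvalue $\omega^2$ follows by conjugation.

**Eigenvalue $1$.** We may assume $(a_j,b_j)=(0,1)$, since constants can be subtracted from potentials. Then $q=3\delta$.

For potentials, put zero data on the spokes. By (3),
$$q'/3\le\tfrac43+4\gamma\kappa^2+\tfrac23(2\gamma+\delta)t^2<1.679<\lambda\delta .$$

For flows, $\tau_j$ has outer data $(a_0,b_0)=\frac12((-1)^{j+1},t)$. In $\tau_j$ take $a_+=-a_0/2$ and $b_-=-\frac32\kappa a_0$, and take $a_-,b_+$ independent of $j$. The matching conditions hold. Minimizing (3) over $a_-$ and $b_+$ gives
$$q'/3\le\frac34+\frac{3t^2}{2(2/\gamma+1/\delta+6\kappa^2)}<0.8674<\lambda\delta .$$

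**Eigenvalue $\omega$.** Write $(a_j,b_j)=\omega^j(a,i\sqrt3\,b)$, so that
$$q/3=|a|^2+3\gamma|b-\kappa a|^2.$$
We superpose two Fourier modes on the six subcells:

| mode | $\theta$ | $A$ | $B$ |
|---|---|---|---|
| 1 | $\pi/3$ | $a+b$ | $3tb-\sigma a$ |
| 2 | $-2\pi/3$ | $a-3b$ | $-tb-\sigma a$ |

Put $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$. In each mode, $\tau_j$ receives $e^{i(j-1/2)\theta}$ times the following datum, in which $x$ and $y$ are free:
$$\text{potentials:}\qquad (cA,\,isB),\quad e^{i\theta/2}(x,-y),\quad e^{-i\theta/2}(x,y);$$
$$\text{flows:}\qquad \tfrac12(cA,\,isB),\quad \tfrac i2e^{i\theta/2}\Big(\frac{cA}{2s},-\frac{sy}c\Big),\quad -\tfrac i2e^{-i\theta/2}\Big(\frac{cA}{2s},\frac{sy}c\Big).$$
Each mode satisfies the constraints and the matching conditions. Their sum has the required outer data, because $e^{2i\theta}=\omega$ in both modes and
$$\sum_{\text{modes}}e^{\mp i\theta/2}(cA,\,isB)=(a\mp i\sqrt3\,b,\ i\sqrt3\,tb\mp\sigma a).$$

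The two modes are orthogonal for the total cost. Hence $q'/3\le\Phi_1+\Phi_2$, where $\Phi_k$ is twice the cost of the displayed datum in mode $k$. We evaluate these by (3), using in each line the values of $A,B,x,y$ for that mode.

For potentials,
$$\Phi_1=|A-x|^2+|x|^2+3\gamma|y-\kappa(A-x)|^2+\tfrac\gamma3|B+y-3\kappa x|^2+\tfrac\delta6|B-2y|^2,$$
$$\Phi_2=\tfrac13|A-x|^2+3|x|^2+\gamma|y-\kappa(A-x)|^2+\gamma|B+y-3\kappa x|^2+\tfrac\delta2|B-2y|^2.$$
In mode 1 choose $x=0.487a+0.559b$ and $y=0.065a+0.081b$. In mode 2 choose $x=0.104a-0.361b$ and $y=0.035a-0.126b$.

For flows,
$$\Phi_1=\tfrac98|A|^2+\tfrac\gamma{12}|y+\tfrac92\kappa A|^2+\tfrac\gamma{12}|B+y-\tfrac92\kappa A|^2+\tfrac\delta{24}|B-2y|^2,$$
$$\Phi_2=\tfrac5{24}|A|^2+\tfrac{9\gamma}4|y+\tfrac12\kappa A|^2+\tfrac\gamma4|B+y-\tfrac12\kappa A|^2+\tfrac\delta8|B-2y|^2.$$
In mode 1 choose $y=0.021a-0.156b$. In mode 2 choose $y=0.067a-0.169b$.

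Each expression is now given by a rational symmetric $2\times2$ matrix in $(a,b)$. Expanding the squares gives the following entries, each with error at most $10^{-7}$.

| | $aa$ | $ab$ | $bb$ |
|---|---|---|---|
| potentials, $\Phi_1$ | 0.5161811 | 0.4266846 | 0.8321896 |
| potentials, $\Phi_2$ | 0.3176282 | −0.9307240 | 2.8844446 |
| potentials, $\lambda q/3$ | 0.8338234 | −0.5041403 | 3.7178489 |
| flows, $\Phi_1$ | 1.2030196 | 1.2787595 | 1.7135754 |
| flows, $\Phi_2$ | 0.2200699 | −0.6092610 | 2.1280894 |
| flows, $\lambda q/3$ | 1.4231799 | 0.6698041 | 3.8450295 |

Up to an error less than $1$ in each entry, the matrices of $10^6(\lambda q/3-\Phi_1-\Phi_2)$ are therefore
$$\begin{pmatrix}14&-101\\-101&1215\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}90&306\\306&3365\end{pmatrix}.$$
The exact matrices are positive definite, since $13\cdot1214>102^2$ and $89\cdot3364>307^2$. ∎

## 4. Subsequential limits

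Put $E_n=\rho^n\mathcal E_n$. The idea of constructing a form as a limit of such energies goes back to Kusuoka and Zhou [KZ]. We write $\operatorname{osc}$ for maximum minus minimum.

**Lemma 4.** There is a constant $C$ such that, for all $m\le n$ and $f\in X_n$,
$$\rho^m\sum_{m\text{-cells }\tau}(\operatorname{osc}f_\tau)^2\le C E_n(f).$$

*Proof.* Let $d_n<\infty$ be the best constant in $\operatorname{osc}f\le d_nE_n(f)^{1/2}$. Since $\rho>1$, we can fix $k$ with $2\rho^{-k/2}\le\frac12$.

For $n>k$, let $g\in X_k$ consist of the averages in (2). Then $E_k(g)\le54E_n(f)$. On a $k$-cell $\tau$, the values of $f$ and $g$ differ by at most
$$\operatorname{osc}f_\tau\le d_{n-k}\rho^{-k/2}E_n(f)^{1/2}.$$
Hence $d_n\le\sqrt{54}\,d_k+\frac12d_{n-k}$, so $(d_n)$ is bounded. Apply this bound in every $m$-cell and sum. ∎

For $u\in C(K)$ define
$$N(u)=\sup_m\ \rho^m\sum_{m\text{-cells }\tau}(\operatorname{osc}u_\tau)^2,\qquad \mathcal F=\{u\in C(K):N(u)<\infty\}.$$
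The seminorm $N^{1/2}$ dominates $\operatorname{osc}$ and is lower semicontinuous under uniform convergence. So it makes $\mathcal F/\mathbb R$ a Banach space. A continuous $u$ lies in $\mathcal F$ exactly when all six $u_{\tau_j}$ do.

For $f_n\in X_n$ and $u\in C(K)$, write $f_n\to u$ if $\max_e\sup_{K_e}|u-f_n(e)|\to0$. We use the same notation along subsequences. Let $P_nu(e)$ be the average of $u$ over $K_e$, for the measure that divides mass equally at each halving of $e$.

**Lemma 5.**

(a) $P_nu\to u$ and $E_n(P_nu)\le2N(u)$.

(b) If $f_n\to u$, then $N(u)\le C\liminf E_n(f_n)$.

(c) A uniformly bounded sequence $f_n$ with bounded energies $E_n(f_n)$ has a convergent subsequence.

*Proof.* Part (a) follows from uniform continuity and $\mathcal E_0(a)\le2(\operatorname{osc}a)^2$. Part (b) follows by letting $n\to\infty$ in Lemma 4.

For (c), assign to a nested sequence $(\sigma_k)$ the mean of $f_n$ on the edges of $\sigma_n$. By Lemma 4 these functions are equicontinuous on the sequence space, and their values at identified sequences differ by $O(\rho^{-n/2})$. Apply the Arzelà–Ascoli theorem. ∎

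We say that $E_{n_j}$ *$\Gamma$-converges* to $\mathcal D:C(K)\to[0,\infty]$ if two conditions hold:

- $\mathcal D(u)\le\liminf E_{n_j}(f_j)$ whenever $f_j\to u$.
- Every $u$ has a *recovery sequence* $f_j\to u$ with $E_{n_j}(f_j)\to\mathcal D(u)$.

This is ordinary $\Gamma$-convergence of $E_{n_j}\circ P_{n_j}$ on the separable space $C(K)$. Indeed, by Tietze's theorem, $f_j\to u$ exactly when $f_j=P_{n_j}u_j$ for some $u_j$ converging uniformly to $u$.

On a separable normed space, every sequence of nonnegative quadratic forms has a $\Gamma$-convergent subsequence, and the limit is a quadratic form with values in $[0,\infty]$ [DM, Theorems 8.5 and 11.10]. We call the subsequential limits of $E_n$ *limit forms*. They are symmetric, and Lemma 5 gives
$$C^{-1}N\le\mathcal D\le2N.\tag{4}$$

In particular $\mathcal F/\mathbb R$ has an equivalent Hilbert norm. Weak compactness and continuity of the functionals $u(x)-u(y)$ give the following fact. It holds equally in the domain of any resistance form.

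**(W)** If $u_j$ has bounded energy and converges uniformly to $u$, then $u$ is in the domain and $u_j\to u$ weakly modulo constants.

**Interpolation.** The discrete minimizer with side values $a\in\mathbb R^3$ has $E_n$-energy at most $54\mathcal E_0(a)$, by Proposition 2. Passing to a subsequential limit gives a linear map $H:\mathbb R^3\to\mathcal F$ that commutes with the symmetries. The function $Ha$ has side values $a$, takes values in $[\min a,\max a]$, and satisfies $N(Ha)\le C\mathcal E_0(a)$.

Define $I_nu$ by $(I_nu)_\tau=H((P_nu)_\tau)$ for all $n$-cells $\tau$. This function is constant on each $n$-edge. On every cell of level at most $n$, its values lie between the extrema of $u$ on that cell. Treating the levels $m\le n$ and $m>n$ separately in the definition of $N$, we get
$$N(I_nu)\le CN(u),\qquad \|u-I_nu\|_\infty\le\rho^{-n/2}N(u)^{1/2}.\tag{5}$$
Also $I_nu\in\mathcal F$ and $I_nu\to u$ uniformly for every $u\in C(K)$. So $\mathcal F$ is dense in $C(K)$.

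**Lemma 6.** Suppose that $E_{n_j}$ $\Gamma$-converges to $\mathcal D$. Prescribe a constant on each edge of a nonempty set of $l$-edges. Then every $u\in\mathcal F$ with these values has a recovery sequence with exactly these values. Moreover, the constrained minima of $E_{n_j}$ converge to the constrained minimum of $\mathcal D$.

*Proof.* Take any recovery sequence $f_j$, with uniform error $\varepsilon_j\to0$. Let $c_1<\dots<c_p$ be the prescribed constants. For large $j$, let $\phi_j$ be the continuous function that equals $c_i$ on $[c_i-\varepsilon_j,c_i+\varepsilon_j]$, is affine between these intervals, and has slope one on the two remaining rays.

Then $|\phi_j(x)-x|\le\varepsilon_j$ and $\operatorname{Lip}(\phi_j)\to1$. So $\phi_j\circ f_j$ is the required sequence. This gives the upper bound for the minima. The lower bound follows by applying Lemma 5(c) to the discrete minimizers. ∎

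## 5. Uniqueness

A *tower* is a sequence $(\mathcal D_k)_{k\ge0}$ of symmetric quadratic forms on $\mathcal F$ such that, for some $0<\alpha\le\beta<\infty$ and all $k$,
$$\alpha N\le\mathcal D_k\le\beta N,\qquad \mathcal D_k(u)=\rho\sum_{j=0}^5\mathcal D_{k+1}(u_{\tau_j}).\tag{6}$$

**Lemma 7.** Every limit form is the first term of a tower.

*Proof.* By a diagonal argument, we may assume that $E_{n_j-k}$ $\Gamma$-converges to some $\mathcal D_k$ for every $k$. The bounds in (6) follow from (4). Restricting a recovery sequence to the six cells gives "$\ge$" in the identity.

Let $\mathcal F_0$ consist of the $u\in\mathcal F$ that, for some $l\ge1$, are constant on each $l$-edge contained in a 1-edge. For such $u$, Lemma 6 provides recovery sequences for the six $u_{\tau_j}$ that agree on the spokes. Gluing them gives "$\le$".

The linear space $\mathcal F_0$ contains $I_nu$ for all $u\in\mathcal F$ and $n\ge1$. By (5) and (W) it is weakly dense in $\mathcal F/\mathbb R$, and hence norm dense. Both sides of the identity are norm continuous, so the identity holds on $\mathcal F$. ∎

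**Lemma 8.** Every term of a tower is admissible. There is an absolute constant $C_*$ such that, for every tower, the bounds in (6) hold with $\beta/\alpha\le C_*$.

*Proof.* For admissibility, only (1) remains to be checked. Let $w\in\mathcal F$ and $\varepsilon>0$. On each sufficiently small cell, one of $(w-\varepsilon)^+$ and $w^-$ vanishes. Iterating (6) gives $\mathcal D_k((w-\varepsilon)^+,w^-)=0$. By (W), $\mathcal D_k(w^+,w^-)=0$. Hence $\mathcal D_k(|w|)=\mathcal D_k(w)$, and taking $w=u-v$ gives (1) with equality.

Lemma 1 therefore applies to the pair $(\mathcal D_k,\rho\mathcal D_{k+1})$. The numbers
$$c_*=\limsup_k\operatorname{cap}(\mathcal D_k),\qquad M_*=\limsup_kM(\mathcal D_k)$$
are finite and positive by (6). Lemma 1(c) gives $M_*\le\frac\rho2M_*+6\rho c_*$, so $M_*\le36c_*$.

Fix $u\in\mathcal F$. Let $g_m\in X_m$ consist of its edge averages, using the measure of Lemma 1(a) for $\mathcal D_{k+m}$. Let $u_m$ be the function that, in each $m$-cell, minimizes $\mathcal D_{k+m}$ with side values given by $P_mu$. Lemma 1(a),(b) gives
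$$\operatorname{cap}(\mathcal D_{k+m})\,\rho^m\mathcal E_m(g_m)\le\mathcal D_k(u),\tag{7}$$
$$\mathcal D_k(u_m)\le\tfrac32M(\mathcal D_{k+m})\,\rho^m\mathcal E_m(P_mu).\tag{8}$$
As $m\to\infty$ we have $g_m\to u$, and $u_m\to u$ uniformly by the maximum principle. Lemma 5 and (W) now give
$$C^{-1}c_*N(u)\le\mathcal D_k(u)\le108\,c_*N(u),$$
where $C$ is the constant of Lemma 5(b). ∎

The subtraction argument in the next proof is due to Barlow, Bass, Kumagai and Teplyaev [BBKT].

**Proposition 9.** Any two towers are proportional, and every tower is constant in $k$. Hence all limit forms are proportional, admissible, and self-similar with factor $\rho$.

*Proof.* Given two towers, let $\xi>0$ be the infimum of $\mathcal D_k'(u)/\mathcal D_k(u)$ over all $k$ and all nonconstant $u$. For $\varepsilon>0$, the forms
$$\mathcal D_k''=\mathcal D_k'-(\xi-\varepsilon)\mathcal D_k$$
also form a tower. The infimum of $\mathcal D''_k(u)/\mathcal D_k(u)$ is $\varepsilon$. By Lemma 8 its supremum is at most $C_*^2\varepsilon$. Letting $\varepsilon\to0$ gives $\mathcal D_k'=\xi\mathcal D_k$.

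Apply this to a tower and its shift. We get $\mathcal D_{k+1}=\xi\mathcal D_k$ for all $k$, and the bounds in (6) force $\xi=1$. The last assertion follows from Lemmas 7 and 8. ∎

**Corollary 10.** An admissible self-similar form $(\mathcal D,\mathcal G)$ has factor $\rho$ and is a multiple of every limit form.

*Proof.* Let $\lambda$ be its factor. The arguments for (7) and (8) apply with every $\mathcal D_k$ equal to $\mathcal D$ and with $\lambda^m$ in place of $\rho^m$. They give (7) for $u\in\mathcal G$ and (8) for $u\in\mathcal F$.

For nonconstant $u\in\mathcal G$, (7) and Lemma 5(b) force $\lambda\le\rho$. If $\lambda<\rho$, then (8) gives $\mathcal D(u_m)\to0$ for every $u\in\mathcal F$. This is impossible for nonconstant $u$, because $u_m\to u$ uniformly. So $\lambda=\rho$.

Now (7), (8) and (W) show that $\mathcal G=\mathcal F$ and that $\mathcal D$ is comparable to $N$. Thus the constant sequence $\mathcal D$ is a tower, and Proposition 9 applies. ∎

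## 6. Convergence of the full sequence

Fix one limit form $\mathcal E$. Every limit form equals $c\,\mathcal E$ for some $c>0$, and we must show that $c$ does not depend on the subsequence. For Sierpiński carpets, Cao and Chen [CC] achieve this step with trace theorems and decay of energy near cell boundaries. Here we average the interpolants over several scales instead.

For $u\in\mathcal F$ put
$$u_{m,l}=\frac1l\sum_{k=1}^lI_{m+k}u .$$
This function is constant on each $(m+l)$-edge contained in an $m$-edge. On each $m$-cell, its values lie between the extrema of $u$ on that cell.

**Lemma 11.** $\displaystyle\lim_{l\to\infty}\limsup_{m\to\infty}\mathcal E(u-u_{m,l})=0$.

*Proof.* Put
$$\eta_k=\sup\{|\mathcal E(I_0v,\,v-I_kv)|:\mathcal E(v)\le1\},$$
which is finite by (5). We claim that $\eta_k\to0$. If $\mathcal E(v_k)\le1$, then $v_k-I_kv_k$ tends weakly to zero by (5) and (W). The functions $I_0v_k$ stay in a bounded subset of a two-dimensional subspace of $\mathcal F/\mathbb R$. So their inner products with $v_k-I_kv_k$ tend to zero, which proves the claim.

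Let $w_n=u-I_nu$. For every $n$-cell $\tau$ we have $(I_{n+k}u)_\tau=I_k(u_\tau)$. Self-similarity therefore gives
$$|\mathcal E(I_nu,w_{n+k})|\le\rho^n\sum_\tau\eta_k\,\mathcal E(u_\tau)=\eta_k\,\mathcal E(u).$$
Also $\mathcal E(u,w_n)\to0$ by (W). Hence
$$\limsup_n|\mathcal E(w_n,w_{n+k})|\le\eta_k\,\mathcal E(u)\qquad(k\ge0).$$
Expanding the energy of $u-u_{m,l}=\frac1l\sum_{k=1}^lw_{m+k}$ gives
$$\limsup_m\mathcal E(u-u_{m,l})\le\frac2l\sum_{k=0}^{l-1}\eta_k\,\mathcal E(u).$$
The right side tends to zero as $l\to\infty$. ∎

**Proposition 12.** There is only one limit form.

*Proof.* Let $c\,\mathcal E$ and $c'\mathcal E$ be limit forms. Fix $l\ge1$ and $\varepsilon>0$. For a function $g$ on the $l$-edges in $\partial T_0$, let $Q_n(g)$ and $Q(g)$ be the minima of $E_n$ and $\mathcal E$ with boundary values $g$.

These are quadratic forms on a fixed finite-dimensional space modulo constants, and $Q$ is positive definite there. By Lemma 6, $Q_n\to cQ$ along a subsequence. We can therefore fix a single $n\ge l$ such that
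$$Q_n\le(c+\varepsilon)Q .$$

Let $u\in\mathcal F$ be nonconstant. In each $m$-cell $\tau$, the boundary values of $u_{m,l}$ form such a function $g_\tau$. Fill each cell with the minimizer for $Q_n(g_\tau)$. These minimizers agree on shared edges, so they define $f_m\in X_{m+n}$, and
$$E_{m+n}(f_m)=\rho^m\sum_\tau Q_n(g_\tau)\le(c+\varepsilon)\rho^m\sum_\tau Q(g_\tau)\le(c+\varepsilon)\,\mathcal E(u_{m,l}).$$

By the maximum principle, $f_m\to u$ as $m\to\infty$. Let $m+n$ run through the subsequence defining $c'\mathcal E$. This gives
$$c'\mathcal E(u)\le(c+\varepsilon)\limsup_m\mathcal E(u_{m,l}).$$
Let $l\to\infty$ and $\varepsilon\to0$. Lemma 11 gives $c'\le c$. Exchanging the two limit forms gives $c=c'$. ∎

**Proof of Theorem A.** Section 3 gives the bounds on $\rho$, and Proposition 2 gives $\rho^n\le R_n\le54\rho^n$. By compactness and Proposition 12, the full sequence $E_n$ $\Gamma$-converges to $\mathcal E$. Lemma 6 then gives
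$$\rho^n/R_n=\operatorname{cap}(E_n)\longrightarrow\operatorname{cap}(\mathcal E).$$
Take $C_\infty=1/\operatorname{cap}(\mathcal E)$. The statement about $R_n^T$ follows from the duality $R_n^T=1/R_n$ of [KPBT]. ∎

## 7. Proof of Theorem B

Parts 1 and 2 follow from Propositions 9 and 12 and Corollary 10.

**Part 3.** The space $\mathcal F$ is dense in $C(K)$, and
$$\|u\|_\infty\le\|u\|_{L^2(\mu)}+C\mathcal E(u)^{1/2}.$$
Together with (1) and completeness, this shows that $\mathcal E$ is a regular Dirichlet form. If $u$ is constant near the support of $v$, then one of $u,v$ is constant on each sufficiently small cell. Self-similarity gives $\mathcal E(u,v)=0$, so the form is strongly local.

If $u$ has mean zero on each of the $6^n$ cells of level $n$, then $\|u\|_2^2\le C(6\rho)^{-n}\mathcal E(u)$ by (4). Conversely, fix a nonzero function in $\mathcal F$ that vanishes on the three sides. Its copies in the $n$-cells span a space of dimension $6^n$ on which $\mathcal E(u)\le C(6\rho)^n\|u\|_2^2$. The min–max principle gives the eigenvalue estimate. The interval for $d_S$ follows from Theorem A.

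**Part 4.** We use Croydon's theorem [Cr, Theorem 7.2] in the compact case. It concerns compact resistance metric spaces, each with a finite measure of full support, a marked point, and a continuous map into a fixed Polish space. If these converge to such a space in the marked spatial Gromov–Hausdorff–Prokhorov topology, then the images of the associated processes converge in law in Skorokhod space.

The resistance metric of $\mathcal E$ is
$$R(x,y)=\sup\{|u(x)-u(y)|^2:\mathcal E(u)\le1\}.$$
It is at most $C\rho^{-n}$ on each $n$-cell, and the $n$-cells containing a point form a neighborhood of that point. Since $K$ is compact, $R$ induces its topology.

Suppose that $K_{e_n}\to x$ and $K_{e_n'}\to y$, where $e_n,e_n'$ are $n$-edges. Then
$$\sup\{|f(e_n)-f(e'_n)|^2:E_n(f)\le1\}\longrightarrow R(x,y).$$
Indeed, recovery sequences give the lower bound. Lemma 5(c) and the $\Gamma$-liminf inequality give the upper bound.

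The left side is $\rho^{-n}$ times the resistance between $e_n$ and $e_n'$ in $G_n^H$. Replacing these edges by adjacent cells changes that resistance by at most $1$, and resistances between cells agree in $G_n^H$ and $G_n$. By compactness of $K$, the rescaled resistance metrics of $G_n$ therefore converge uniformly to $R$ at the chosen points. These points become dense in $K$.

Give $G_n$ conductances $\rho^n$ and the measure $\mu_n(\tau)=\deg(\tau)/(3\cdot6^n)$. Only $O(2^n)$ cells have degree less than $3$, so $\mu_n\to\mu$ weakly. This verifies the hypothesis of Croydon's theorem. The associated process on $G_n$ is the simple random walk with jump rate $3(6\rho)^n$. ∎
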